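\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\tilde{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Harmonic gradients with prescribed image]{On the failure of the Riemann mapping theorem for harmonic gradients in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convex domains in $\R^3$ which can be mapped homeomorphically onto a ball by the gradient of a harmonic function form a nowhere dense set. No boundary regularity of the map is assumed. Hence the Riemann mapping theorem has no analogue for harmonic gradients, even for real-analytic uniformly convex domains close to a ball.
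\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability of the second boundary value problem for the Laplace equation,
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Delta u=0\quad\text{in }\Omega,\\
&Du:\Omega\to\tO\ \text{ is a homeomorphism},
\end{aligned}\right.
\end{equation}
where $\Omega$ and $\tO$ are given bounded domains in $\R^n$. Nothing is required of $u$ on $\partial\Omega$.

If $n=2$, then $u_1-iu_2$ is holomorphic. The Riemann mapping theorem therefore says that \eqref{P} is solvable whenever both domains are simply connected.

If $n=3$, every conformal map is a M\"obius transformation, and a natural substitute for the Cauchy--Riemann equations is the system $\operatorname{div}y=0$, $\operatorname{curl}y=0$. On a simply connected domain its solutions are the harmonic gradients $y=Du$. The search for spatial analogues of conformal maps goes back to Lavrent'ev \cite{La1,La2}; see also Yanushauskas \cite{Y1,Y2}. For harmonic gradients the basic existence question is the following.

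\smallskip
\emph{Can every domain in $\R^3$ bounded by a smooth sphere, or at least every smooth convex domain, be mapped homeomorphically onto a ball by a harmonic gradient?}
\smallskip

Up to a reflection of the image, harmonic gradients are the monogenic functions with values in the reduced quaternions. Numerical methods from quaternionic function theory for mapping a domain onto a ball have been proposed in \cite{BFG,GCK}.

Much is known about solutions of \eqref{P} in $\R^3$ once they exist. Lewy \cite{Le} proved that $\det D^2u$ has no zeros. Gleason and Wolff \cite{GW} showed that $\log|\det D^2u|$ is superharmonic. Astala and Manojlovi\'c \cite{AM} proved that a quasiconformal harmonic gradient from the ball onto a $C^2$ convex domain is bi-Lipschitz. Lewy's theorem was recently extended to other classes of maps in \cite{KZ,LLM,LS}. We know of no earlier answer to the existence question for convex domains.

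For equations with convex solutions, the second boundary value problem is solvable between any two smooth uniformly convex domains. This is due to Caffarelli \cite{C} and Urbas \cite{U} for the Monge--Amp\`ere equation, and to Brendle and Warren \cite{BW} for the special Lagrangian equation. We show that \eqref{P} behaves in the opposite way.

Let $\mathcal K$ be the space of bounded convex domains in $\R^3$, with the Hausdorff distance $d_{\mathcal H}$ between closures. It is a Baire space. A bounded domain is called uniformly convex if it is convex and its boundary is $C^2$ with positive principal curvatures.

\begin{theorem}\label{main}
\emph{(i)} For every uniformly convex domain $\tO\subset\R^3$, the set of $\Omega\in\mathcal K$ for which \eqref{P} has a solution is nowhere dense in $\mathcal K$.

\emph{(ii)} For all $\Omega$ in a residual subset of $\mathcal K$, problem \eqref{P} has no solution for any uniformly convex $\tO$.
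\end{theorem}

Uniformly convex domains with real-analytic boundary are dense in $\mathcal K$. So the question above has a negative answer.

\begin{corollary}\label{cor}
Arbitrarily close to the unit ball of $\R^3$ in the Hausdorff distance, there are uniformly convex domains with real-analytic boundary which no harmonic gradient maps homeomorphically onto a ball.
\end{corollary}

\begin{remark}
The proof uses compactness, and it does not decide whether \eqref{P} is solvable for a particular domain such as the cube.
\end{remark}

The geometric reason for Theorem \ref{main} is as follows. After a change of sign, $D^2u$ has two positive eigenvalues. On some part of $\partial\Omega$, the inner normals of the two domains at corresponding points make an obtuse angle. On that part $D^2u$ is comparable to the normal derivative of a positive superharmonic function which vanishes on $\partial\Omega$. Such a derivative tends to zero at a convex edge. If a whole face of a polyhedron lay in this part, $Du$ would collapse the boundary of the face to a point, and this leads to a contradiction. The main difficulty is that this part of the boundary might shrink as the domain varies. An energy bound obtained from the Legendre transform prevents this.

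The paper has the following plan. Section 2 reduces Theorem \ref{main} to a statement about polyhedra, uniform over a compact class of targets. Section 3 finds a boundary ball in which the boundary condition is oblique with the required sign. Section 4 proves a weighted $C^2$ estimate in that ball, and Section 5 completes the proof.

Subscripts on functions denote partial derivatives unless they label a sequence. We write $x=(x',x_3)$, $d(x)=\dist(x,\partial\Omega)$, and $\nu$ for the inner unit normal. For $\xi\in\partial\Omega$ we put
$$\Omega_r(\xi)=\Omega\cap B_r(\xi),\qquad \Gamma_r(\xi)=\partial\Omega\cap B_r(\xi).$$
Standard linear elliptic theory \cite{GT} is used without comment.

\section{A uniform version of Theorem \ref{main}}

For $\Lambda\geq1$, let $\mathcal H_\Lambda$ be the set of $h\in C^{1,1}(\R^3)$ satisfying
\begin{equation}\label{h}
h(0)=1,\qquad Dh(0)=0,\qquad \Lambda^{-1}I\leq-D^2h\leq\Lambda I\quad\text{a.e.}
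\end{equation}
This class is compact in $C^1_{\rm loc}$ and invariant under orthogonal transformations. For $h\in\mathcal H_\Lambda$, the domain $\tO=\{h>0\}$ is convex and lies in $B_{\sqrt{2\Lambda}}(0)$. Hence the area of $\partial\tO$ and $\sup_{\tO}|Dh|$ are bounded in terms of $\Lambda$.

Let $\mathcal M_\Lambda$ be the set of $\Omega\in\mathcal K$ for which \eqref{P} is solvable with $\tO=\{h>0\}$ for some $h\in\mathcal H_\Lambda$.

\begin{theorem}\label{gen}
Let $\Lambda\geq1$, and let $\Omega_0\subset\R^3$ be a uniformly convex domain with smooth boundary. There is $\delta>0$ such that no open convex polyhedron $P$ with $d_{\mathcal H}(P,\Omega_0)<\delta$ belongs to the closure of $\mathcal M_\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{gen}]
Smooth uniformly convex domains are dense in $\mathcal K$, and so are polyhedra. Hence each $\mathcal M_\Lambda$ is nowhere dense.

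Let $\tO$ be uniformly convex. Adding a linear function to $u$ translates $\tO$, so we may assume $0\in\tO$. The square of the Minkowski functional $\|\cdot\|$ of $\tO$ is homogeneous of degree two. Away from $0$ it is $C^2$ with positive definite Hessian. Thus $1-\|\cdot\|^2\in\mathcal H_\Lambda$ for some integer $\Lambda$. This proves (i), and the complement of $\bigcup_{\Lambda\in\mathbb N}\mathcal M_\Lambda$ gives (ii).
\end{proof}

From now on $\Lambda$, $\Omega_0$ and a point $o\in\Omega_0$ are fixed, and all constants may depend on them. We need the following theorem.

\begin{lemma}[Lewy \cite{Le}]
If $u$ is harmonic in a domain of $\R^3$ and $Du$ is a homeomorphism onto its image, then $\det D^2u\neq0$ everywhere.
\end{lemma}

Thus, for a solution of \eqref{P}, the trace-free matrix $D^2u$ has constant signature $(+,+,-)$ or $(+,-,-)$. Replacing $u$ by $-u$ and $h(p)$ by $h(-p)$ exchanges the two cases.

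\begin{definition}
A normalized solution is a triple $(u,\Omega,h)$ with $\Omega\in\mathcal K$ and $h\in\mathcal H_\Lambda$, such that $u$ solves \eqref{P} for $\tO=\{h>0\}$ and $D^2u$ has two positive eigenvalues.
\end{definition}

Every $\Omega\in\mathcal M_\Lambda$ carries a normalized solution. As is usual for the second boundary value problem \cite{U,BW}, we express the boundary condition through $h$. Put
$$y=Du,\qquad H=h(y).$$
A homeomorphism is proper, so $H$ is positive in $\Omega$ and extends continuously by zero to $\partial\Omega$. By \eqref{h},
\begin{equation}\label{H}
DH=D^2u\,Dh(y),\qquad 0\leq-\Delta H\leq\Lambda|D^2u|^2 .
\end{equation}
When $\Omega$ is close to $\Omega_0$, we also put
$$q=y(o),\qquad a=h(q)>0,\qquad V=h(q)+Dh(q)\cdot(y-q).$$
The number $a$ may be arbitrarily small, so our estimates must be proportional to it. The function $H$ for the ball, and Harnack's inequality for affine functions of $Du$, are also used in \cite{AM}.

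\begin{lemma}\label{harnack}
There are $C$ and $M$ such that every normalized solution with $\Omega$ sufficiently close to $\Omega_0$ satisfies
\begin{equation}\label{V}
H+\frac1{2\Lambda}|y-q|^2\leq V\leq H+\frac\Lambda2|y-q|^2,
\qquad V\leq Ca\,d^{-M}\quad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities are Taylor's formula for $h$ at $q$. So $V$ is a positive harmonic function with $V(o)=a$, and $|D\log V|\leq3/d$. Since $\Omega$ is convex, $d$ is concave, and
$$d((1-t)x+to)\geq(1-t)d(x)+t\,d(o).$$
Integrating along the segment from $x$ to $o$ gives the last inequality.
\end{proof}

The concavity of $d$ also provides a barrier. For $\xi\in\partial\Omega$ and $\rho>0$, the function $\psi_\rho=2\rho^{4/5}d-d^{9/5}$ satisfies
\begin{equation}\label{psi}
0\leq\psi_\rho\leq2\rho^{4/5}d,\qquad -\Delta\psi_\rho\geq d^{-1/5}\quad\text{in }\Omega_\rho(\xi)
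\end{equation}
in the sense of distributions. Indeed, $\psi_\rho$ is an increasing function of $d$ for $d\leq\rho$, while $\Delta d\leq0$ and $|Dd|=1$ a.e.

\begin{lemma}\label{barrier}
Let $\Omega\in\mathcal K$ and $\xi\in\partial\Omega$. Let $f$ be continuous on the closure of $\Omega_\rho(\xi)$ and vanish on $\Gamma_\rho(\xi)$. If $K>0$ and
$$f\leq K,\qquad -\Delta f\leq K\rho^{-9/5}d^{-1/5}\quad\text{in }\Omega_\rho(\xi),$$
then $f\leq CKd/\rho$ in $\Omega_{\rho/4}(\xi)$, with $C$ absolute.
\end{lemma}

\begin{proof}
Assume $K=\rho=1$. Then $f-\psi_1$ is subharmonic, at most $1$, and zero on $\Gamma_1(\xi)$. Let $x\in\Omega_{1/4}(\xi)$, and let $\xi'$ be a nearest boundary point. By convexity, $\Omega_{1/2}(\xi')$ lies in a half-ball centred at $\xi'$. Compare $f-\psi_1$ with the bounded harmonic function on this half-ball which is $0$ on the flat part of the boundary and $1$ on the rest. This gives $f(x)-\psi_1(x)\leq Cd(x)$.
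\end{proof}

\section{The obliqueness estimate}

We first bound the Dirichlet energy of $y$. Inequality \eqref{mono} below is a counterpart of the monotonicity formula for stationary harmonic maps \cite{Pr}.

\begin{lemma}\label{energy}
Let $(u,\Omega,h)$ be a normalized solution, and let $\mu$ be the measure $|D^2u|^2dx$ on $\Omega$. Then
\begin{equation}\label{total}
\mu(\R^3)\leq2|\partial\tO|\diam\Omega .
\end{equation}
Moreover, there is a measure $m$ on $\bar\Omega$ of total mass $|\partial\tO|$ such that
\begin{equation}\label{mono}
\frac{\mu(B_r(x_0))}r\leq\frac{\mu(B_\rho(x_0))}\rho+2m(B_\rho(x_0))
\end{equation}
for all $x_0\in\R^3$ and $0<r\leq\rho$.
\end{lemma}

\begin{proof}
Let $X:\tO\to\Omega$ be the inverse of $Du$. It is the gradient of the Legendre transform $w(p)=p\cdot X(p)-u(X(p))$, and $D^2w=(D^2u)^{-1}$ at corresponding points. Set
$$S=|\det D^2u|\,(D^2u)^{-1}.$$
If the eigenvalues of $D^2u$ are $\lambda_1,\lambda_2>0$ and $-\lambda_1-\lambda_2$, those of $S$ are $\lambda_2(\lambda_1+\lambda_2)$, $\lambda_1(\lambda_1+\lambda_2)$ and $-\lambda_1\lambda_2$. Therefore
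\begin{equation}\label{S}
\tr S=\tfrac12|D^2u|^2,\qquad (\tr S)I-S=(D^2u)^2\geq0 .
\end{equation}
In particular $|S|\leq\sqrt3\tr S$, that is, $|D^2w|\leq\sqrt3\,\Delta w$.

Apply the divergence theorem to $X-X(0)$ on $t\tO$ and let $t\uparrow1$. Since $dp=|\det D^2u|\,dx$, we get
$$\frac12\int_\Omega|D^2u|^2dx=\int_{\tO}\Delta w\,dp\leq|\partial\tO|\diam\Omega .$$
This proves \eqref{total} and shows that $X\in W^{1,1}(\tO)$.

Let $m$ be the image of the area measure of $\partial\tO$ under the trace of $X$. For every Lipschitz vector field $Z$ on $\R^3$,
\begin{equation}\label{flux}
\int_\Omega\tr(S\,DZ)\,dx=\int_{\tO}\operatorname{div}(Z\circ X)\,dp\leq\int|Z|\,dm .
\end{equation}
Assume $x_0=0$ and take
$$Z(x)=\frac{x}{\max(r,|x|)}-\frac{x}{\max(\rho,|x|)} .$$
Then $|Z|\leq1$, and $Z=0$ outside $B_\rho$. By \eqref{S}, the left side of \eqref{flux} equals
$$\frac{\mu(B_r)}{2r}-\frac{\mu(B_\rho)}{2\rho}+\int_{\Omega\cap(B_\rho\setminus B_r)}\frac{|D^2u\,x|^2}{|x|^3}\,dx,$$
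and \eqref{mono} follows.
\end{proof}

Thus $y\in W^{1,2}(\Omega)$. We denote its trace again by $y$. Since $H=0$ on $\partial\Omega$,
\begin{equation}\label{bc}
h(y)=0\quad\text{a.e. on }\partial\Omega .
\end{equation}

\begin{definition}
Let $0<\e\leq1/10$ and $\xi\in\partial\Omega$. The ball $B_r(\xi)$ is $\e$-flat if
\begin{enumerate}
\item[(a)] $\Omega_r(\xi)=\{x_3>\varphi(x')\}\cap B_r(\xi)$ for an $\e$-Lipschitz function $\varphi$;
\item[(b)] $\mu(B_\rho(x))\leq\e^2\rho$ for every ball $B_\rho(x)\subset B_r(\xi)$.
\end{enumerate}
For $p\in\R^3$ we define the excess by
$$E(\xi,r,p)^2=r^{-3}\int_{\Omega_r(\xi)}|y-p|^2+r^{-2}\int_{\Gamma_r(\xi)}|y-p|^2 .$$
\end{definition}

Both conditions pass to balls centred on $\partial\Omega$ and contained in $B_r(\xi)$. Under (a), the convex set $\Omega_r(\xi)$ contains a ball of radius $r/4$, and $|\Gamma_r(\xi)|\geq r^2$. If $\bar y$ is the mean of $y$ over $\Omega_r(\xi)$, the Poincar\'e and trace inequalities give
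\begin{equation}\label{poinc}
E(\xi,r,\bar y)^2\leq Cr^{-1}\mu(B_r(\xi))
\end{equation}
with $C$ absolute. Hence, for every $p$,
\begin{equation}\label{poinc2}
E(\xi,r,p)^2\leq Cr^{-1}\mu(B_r(\xi))+Cr^{-2}\int_{\Gamma_r(\xi)}|y-p|^2 .
\end{equation}

\begin{remark}\label{trace}
We shall use the following form of compactness. Let $\varphi_j\to\varphi$ uniformly, with bounded Lipschitz constants. Let $f_j$ be bounded in $W^{1,2}(\{x_3>\varphi_j\}\cap B)$ for a ball $B$, and let $f_j\to f$ locally uniformly in $\{x_3>\varphi\}\cap B$. Flatten the graphs by $x\mapsto(x',x_3-\varphi_j(x'))$. Then, away from $\partial B$, the functions $f_j$ and their traces converge in $L^2$ to $f$ and its trace. This follows from the compactness of the Sobolev embedding and of the trace operator.
\end{remark}

The next lemma is the obliqueness estimate. Its sign is opposite to the one which holds for convex solutions.

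\begin{lemma}\label{oblique}
Let $(u_j,\Omega_j,h_j)$ be normalized solutions with $\Omega_j\to\Omega_0$. After passing to a subsequence and rotating the coordinates, there are $\tau>0$, a point $z\in\partial\Omega_0$ with $\nu(z)=e_3$, and points $\xi_j\in\partial\Omega_j$, $p_j\in\partial\tO_j$ with $\xi_j\to z$, which have the following property. For every $\e\in(0,1/10]$ there is $r>0$ such that, for all large $j$,
$$B_r(\xi_j)\text{ is $\e$-flat for }u_j,\qquad E_j(\xi_j,r,p_j)\leq\e,\qquad Dh_j(p_j)\cdot e_3\leq-2\tau .$$
\end{lemma}

\begin{proof}
Normalize by $u_j(o)=0$. Along a subsequence, $h_j\to h\in\mathcal H_\Lambda$ in $C^1_{\rm loc}$, and $u_j$ converges locally smoothly in $\Omega_0$ to a Lipschitz harmonic function $u$. We may also assume that the measures of Lemma \ref{energy} converge weakly, $\mu_j\rightharpoonup\mu_\infty$ and $m_j\rightharpoonup m_\infty$. The map $y=Du$ need not be injective, and it may be constant. But by Lemma \ref{energy} and Fatou's lemma,
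\begin{equation}\label{morrey}
\int_{\Omega_0\cap B_r(x_0)}|D^2u|^2\leq Cr\quad\text{for all }x_0\text{ and }r .
\end{equation}
Near a point of $\partial\Omega_0$, the boundaries $\partial\Omega_j$ are graphs of convex functions converging to a smooth one. Their gradients therefore converge locally uniformly. By Remark \ref{trace} and \eqref{bc}, the traces of $Du_j$ converge in $L^2$, and $h(y)=0$ a.e.\ on $\partial\Omega_0$.

We claim that the set
$$A=\{z\in\partial\Omega_0:\ Dh(y(z))\cdot\nu(z)<0\}$$
has positive area. Let $z_0\in\partial\Omega_0$ be a minimum point of $u$ over $\bar\Omega_0$, and put $\nu_0=\nu(z_0)$. The Poisson kernel of the smooth domain $\Omega_0$ is at least $c\,d(x)|x-z|^{-3}$. Evaluate the Poisson formula for $u-u(z_0)\geq0$ at $z_0+t\nu_0$, divide by $t$, and let $t\to0$. Since $u$ is Lipschitz, Fatou's lemma gives
\begin{equation}\label{dini}
\int_{\partial\Omega_0}\frac{u(z)-u(z_0)}{|z-z_0|^3}<\infty .
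\end{equation}
Along a sequence $r\to0$, the functions $(u(z_0+rx)-u(z_0))/r$ converge to a nonnegative Lipschitz harmonic function on $\{x\cdot\nu_0>0\}$. By \eqref{dini} the limit vanishes on the boundary plane. By reflection and Liouville's theorem, it equals $t\,x\cdot\nu_0$ for some $t\geq0$.

By \eqref{morrey} and Remark \ref{trace}, the traces of $y(z_0+r\,\cdot)$ converge locally in $L^2$ to the constant $t\nu_0$. Hence $h(t\nu_0)=0$, and so $t>0$. The concavity of $h$ gives
$$Dh(t\nu_0)\cdot t\nu_0\leq h(t\nu_0)-h(0)=-1 .$$
Together with the convergence of the traces, this proves the claim.

Almost every $z\in\partial\Omega_0$ is an $L^2$ Lebesgue point of the trace of $y$ and satisfies
$$h(y(z))=0,\qquad \mu_\infty(\bar B_r(z))+m_\infty(\bar B_r(z))=O(r^2)\quad\text{as }r\to0 .$$
The last property follows by differentiating these finite measures with respect to the area of $\partial\Omega_0$. Choose such a point $z\in A$ and rotate so that $\nu(z)=e_3$. Put $p=y(z)$ and $3\tau=-Dh(p)\cdot e_3$. Choose $\xi_j\in\partial\Omega_j$ and $p_j\in\partial\tO_j$ with $\xi_j\to z$ and $p_j\to p$. Then $Dh_j(p_j)\cdot e_3\leq-2\tau$ for large $j$.

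For small $r$ and large $j$, condition (a) holds in $B_r(\xi_j)$. If $B_\rho(x)\subset B_r(\xi_j)$, then \eqref{mono} gives
$$\rho^{-1}\mu_j(B_\rho(x))\leq r^{-1}\mu_j(\bar B_{3r}(z))+2m_j(\bar B_{3r}(z)).$$
The upper limit of the right side as $j\to\infty$ is $O(r)$, which gives (b). Finally, \eqref{poinc2} and the convergence of the traces show that $\limsup_jE_j(\xi_j,r,p_j)\to0$ as $r\to0$.
\end{proof}

\section{The weighted $C^2$ estimate}

We begin with the decay of the excess. The use of small scaled energy through $BMO$ in a blow-up argument follows Evans \cite{E}. The use of Rellich's identity on a Lipschitz boundary follows Jerison and Kenig \cite{JK1}.

\begin{lemma}\label{decay}
For every $\tau>0$ there are $\sigma,\e_0\in(0,1/10]$ and $C$ with the following property. Suppose that $B_r(\xi)$ is $\e_0$-flat for a normalized solution, and that $p\in\partial\tO$ satisfies $Dh(p)\cdot e_3\leq-\tau$ and $E(\xi,r,p)\leq\e_0$. Then there is $\hat p\in\partial\tO$ with
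$$E(\xi,\sigma r,\hat p)\leq\sigma^{9/10}E(\xi,r,p),\qquad|\hat p-p|\leq CE(\xi,r,p).$$
\end{lemma}

\begin{proof}
The second inequality follows from the first by the triangle inequality in $L^2(\Gamma_{\sigma r}(\xi))$. Replacing $u$ by $u(\xi+r\,\cdot)/r$, we may assume $\xi=0$ and $r=1$.

Fix $\sigma$, whose value is specified at the end, and suppose that no $\e_0$ works. Then there are counterexamples $(u_k,\Omega^k,h_k)$, $p_k$ with $\e_k\to0$ in place of $\e_0$. Put
$$y_k=Du_k,\qquad E_k=E(0,1,p_k)\in(0,\e_k],\qquad \beta^k=Dh_k(p_k).$$
Let $v_k=(u_k-p_k\cdot x)/E_k$, with a constant added so that $v_k(e_3/2)=0$. Then
\begin{equation}\label{norm}
\int_{\Omega^k_1}|Dv_k|^2+\int_{\Gamma^k_1}|Dv_k|^2=1 .
\end{equation}
Along a subsequence, $\beta^k\to\beta$ with $\beta_3\leq-\tau$. Also $v_k$ converges locally smoothly in $B_1^+=B_1\cap\{x_3>0\}$ to a harmonic function $v$ with $\|Dv\|_{L^2}\leq1$.

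\emph{Step 1.} We show that
\begin{equation}\label{lin}
\|\beta^k\cdot Dv_k\|_{L^2(\Gamma^k_{1/4})}\leq C\e_k .
\end{equation}
Let $f$ be the trace of $y_k-p_k$, regarded as a function of $x'\in Q=[-1/4,1/4]^2$. By \eqref{poinc} and (b), its mean oscillation on every subsquare is at most $C\e_k$. Also $\|f\|_{L^2(Q)}\leq E_k\leq\e_k$.

Take the Calder\'on--Zygmund decomposition of $|f|$ at height $\lambda=2\e_k$. It gives disjoint squares $Q_i$ on which the mean of $|f|$ lies in $(\lambda,4\lambda]$, with $|f|\leq\lambda$ a.e.\ outside them. By the John--Nirenberg inequality,
$$\int_{Q_i}|f|^4\leq C\lambda^4|Q_i|\leq C\lambda^2\int_{Q_i}|f|^2 .$$
Hence $\int_Q|f|^4\leq C\e_k^2E_k^2$. By \eqref{bc} and Taylor's formula, $|\beta^k\cdot f|\leq\frac\Lambda2|f|^2$. This proves \eqref{lin}.

\emph{Step 2.} Let $\zeta\in C_c^\infty(B_{1/4})$. The divergence theorem gives
\begin{multline*}
\int_{\Omega^k}\Big(\beta^k_3\,Dv_k\cdot D\zeta+\sum_{i=1}^2\beta^k_i(\partial_iv_k\,\partial_3\zeta-\partial_3v_k\,\partial_i\zeta)\Big)\\
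=-\int_{\partial\Omega^k}\zeta\Big(\beta_3^k\,\nu\cdot Dv_k+\sum_{i=1}^2\beta^k_i(\nu_3\,\partial_iv_k-\nu_i\,\partial_3v_k)\Big).
\end{multline*}
The last bracket is $\beta^k\cdot Dv_k+O(\e_k)|Dv_k|$, so the right side tends to zero by \eqref{norm} and \eqref{lin}. Hence
$$\int_{B_1^+}\Big(\beta_3\,Dv\cdot D\zeta+\sum_{i=1}^2\beta_i(\partial_iv\,\partial_3\zeta-\partial_3v\,\partial_i\zeta)\Big)=0 .$$
This is a conormal problem with constant coefficients whose symmetric part is $\beta_3I$. By tangential difference quotients and the equation $\Delta v=0$, the function $v$ is smooth on the closure of $B_{1/5}^+$. Moreover,
\begin{equation}\label{limit}
|D^2v|\leq C_1\ \text{ in }B^+_{1/5},\qquad\beta\cdot Dv=0\ \text{ on }B_{1/5}\cap\{x_3=0\},
\end{equation}
where $C_1$ depends only on $\tau$ and $\Lambda$.

\emph{Step 3.} For large $k$, the function $f_k=v_k-v(\,\cdot+\e_ke_3)$ is harmonic in $\Omega^k_{1/6}$ and belongs to $W^{2,2}$ there. Its gradient is bounded in $L^2(\Omega^k_{1/6})$ and in $L^2(\Gamma^k_{1/6})$. By Remark \ref{trace}, $f_k\to0$ in $L^2(\Omega^k_{1/7})$ and in $L^2(\Gamma^k_{1/7})$. For $\chi\in C_c^\infty(B_{1/7})$ we get
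$$\int_{\Omega^k}\chi|Df_k|^2=-\int_{\Omega^k}f_k\,D\chi\cdot Df_k-\int_{\partial\Omega^k}\chi f_k\,\nu\cdot Df_k\longrightarrow0 .$$
So $Df_k\to0$ in $L^2(\Omega^k_{1/8})$.

The vector field $|Df_k|^2\beta^k-2(\beta^k\cdot Df_k)Df_k$ is divergence free. Hence, for $0\leq\chi\in C_c^\infty(B_{1/8})$,
$$\Big|\int_{\partial\Omega^k}\chi\Big(|Df_k|^2\,\beta^k\cdot\nu-2(\beta^k\cdot Df_k)(\nu\cdot Df_k)\Big)\Big|\leq C\int_{\Omega^k}|D\chi||Df_k|^2\longrightarrow0 .$$
Here $\beta^k\cdot\nu\leq-\tau/2$ for large $k$, and $\beta^k\cdot Df_k\to0$ in $L^2(\Gamma^k_{1/8})$ by \eqref{lin} and \eqref{limit}. Therefore $Df_k\to0$ in $L^2(\Gamma^k_{1/10})$.

\emph{Step 4.} Put $q_k=p_k+E_kDv(0)$. By Step 3 and \eqref{limit},
$$\limsup_{k\to\infty}E(0,\sigma,q_k)/E_k\leq CC_1\sigma .$$
Let $\hat p_k$ be a point of $\partial\tO_k$ nearest to $q_k$. By \eqref{bc}, $|\hat p_k-q_k|\leq|y_k-q_k|$ a.e.\ on $\Gamma^k_\sigma$, so $E(0,\sigma,\hat p_k)\leq CE(0,\sigma,q_k)$. Thus $E(0,\sigma,\hat p_k)\leq C_2\sigma E_k$ for large $k$, where $C_2$ depends only on $\tau$ and $\Lambda$. If $\sigma$ was chosen with $C_2\sigma\leq\sigma^{9/10}$, this is a contradiction.
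\end{proof}

Iteration gives a pointwise estimate.

\begin{lemma}\label{reg}
For every $\tau>0$ there are $\e_1\in(0,1/10]$ and $C$ with the following property. Suppose that $B_r(\xi)$ is $\e_1$-flat for a normalized solution, and that $p\in\partial\tO$ satisfies $Dh(p)\cdot e_3\leq-\tau$ and $E:=E(\xi,r,p)\leq\e_1$. Then
\begin{equation}\label{point}
|y-p|\leq CE,\qquad|D^2u|\leq CE\,r^{-9/10}d^{-1/10}\quad\text{in }\Omega_{r/4}(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\Omega_{r/4}(\xi)$, and let $\xi'\in\Gamma_{r/2}(\xi)$ be a nearest boundary point. Then $E(\xi',r/2,p)\leq3E$. Starting from $p_0=p$, apply Lemma \ref{decay} repeatedly at $\xi'$, with $\tau/2$ in place of $\tau$. We get $p_i\in\partial\tO$ with
$$E(\xi',\sigma^ir/2,p_i)\leq3\sigma^{9i/10}E,\qquad|p_{i+1}-p_i|\leq C\sigma^{9i/10}E .$$
At each stage $|p_i-p|\leq CE$. So for small $\e_1$ we have $Dh(p_i)\cdot e_3\leq-\tau/2$, and the iteration can continue.

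Choose $i$ with $\sigma^{i+1}r/2<2d(x)\leq\sigma^ir/2$. The interior estimates for the harmonic map $y$ in $B_{d(x)}(x)$ give
$$|y(x)-p_i|+d(x)|Dy(x)|\leq C(d(x)/r)^{9/10}E,$$
and \eqref{point} follows.
\end{proof}

We now make the estimate proportional to $a=H(o)$.

\begin{proposition}\label{C2}
There is $N\geq1$ with the following property. If $(u,\Omega,h)$ is a normalized solution with $d_{\mathcal H}(\Omega,\Omega_0)\leq1/N$, then $o\in\Omega$, and there is $z\in\partial\Omega_0$ such that
\begin{equation}\label{key}
Dh(y)\cdot\nu(z)\leq-\frac1N,\qquad H\leq Na\,d,\qquad|D^2u|^2\leq Na\,d^{-1/5}
\end{equation}
in $\Omega\cap B_{1/N}(z)$. Here $\nu(z)$ is the inner normal of $\Omega_0$.
\end{proposition}

\begin{proof}
Otherwise, for each large $j$ there is a counterexample $(u_j,\Omega_j,h_j)$ for $N=j$. Apply Lemma \ref{oblique} to obtain $\tau$, $z$, $\xi_j$ and $p_j$. Let $\e_1$ be given by Lemma \ref{reg} for this $\tau$. Let $\e\leq\e_1$ be small, to be fixed shortly, and take the corresponding $r$. We show that \eqref{key} holds for large $j$ with a constant independent of $j$, which is a contradiction. We drop the index $j$.

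By Lemma \ref{reg}, $|y-p|\leq C\e$ in $\Omega\cap B$, where $B=B_{r/4}(\xi)$. For small $\e$ this gives
\begin{equation}\label{obl}
Dh(y)\cdot e_3\leq-\tau\quad\text{in }\Omega\cap B .
\end{equation}
Let $B_\rho(\xi')\subset B$ with $\xi'\in\partial\Omega$. Choose $p'\in\partial\tO$ in the essential range of $y$ on $\Gamma_\rho(\xi')$. Then $Dh(p')\cdot e_3\leq-\tau$, and
$$E(\xi',\rho,p')\leq C\operatorname*{osc}_{\Omega_\rho(\xi')}y\leq C\e .$$
Fix $\e$ so that the right side is at most $\e_1$. By \eqref{V}, the square of this oscillation is at most $8\Lambda\sup_{\Omega_\rho(\xi')}V$. So Lemma \ref{reg} gives
\begin{equation}\label{loc1}
|D^2u|^2\leq C\rho^{-9/5}d^{-1/5}\sup_{\Omega_\rho(\xi')}V\quad\text{in }\Omega_{\rho/4}(\xi').
\end{equation}
Since $H\leq V$, \eqref{H} and Lemma \ref{barrier} then give
\begin{equation}\label{loc2}
H\leq C\rho^{-1}d\sup_{\Omega_\rho(\xi')}V\quad\text{in }\Omega_{\rho/16}(\xi').
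\end{equation}

It remains to bound $V$ by $Ca$. With $M$ from Lemma \ref{harnack}, let
$$K=\sup_{x\in\Omega\cap B}\dist(x,\partial B)^MV(x)<\infty .$$
Choose $x\in\Omega\cap B$ with $s^MV(x)\geq K/2$, where $s=\dist(x,\partial B)$. Then
\begin{equation}\label{doubling}
V\leq2^{M+1}V(x)\quad\text{in }\Omega\cap B_{s/2}(x).
\end{equation}
Let $\kappa\in(0,1/64)$ be a small constant. We distinguish two cases.

Case (i): $d(x)\geq\kappa s$. Then \eqref{V} gives $K\leq C\kappa^{-M}a$.

Case (ii): $d(x)<\kappa s$. Let $\xi'$ be a boundary point nearest to $x$, and use \eqref{loc1}--\eqref{doubling} with $\rho=s/4$. First, $H(x)\leq C\kappa V(x)$. Next, put $\hat x=x+\kappa se_3$. The segment from $x$ to $\hat x$ lies in $\Omega_{\rho/4}(\xi')$, and $d(x+te_3)\geq t/2$ on it. Integrating the bound for $|D^2u|$ along it gives
$$|y(x)-y(\hat x)|^2\leq C\kappa^{9/5}V(x).$$
By \eqref{V},
$$V(x)\leq H(x)+\Lambda|y(x)-y(\hat x)|^2+\Lambda|y(\hat x)-q|^2\leq C\kappa V(x)+2\Lambda^2V(\hat x),$$
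with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\kappa\leq1/2$. Then $V(x)\leq4\Lambda^2V(\hat x)\leq C(\kappa s)^{-M}a$, and again $K\leq C\kappa^{-M}a$.

Thus $V\leq Ca$ in $\Omega_{r/8}(\xi)$, with $C$ independent of $j$. Now take $\xi'=\xi$ and $\rho=r/8$ in \eqref{loc1} and \eqref{loc2}. Together with \eqref{obl}, they give the three bounds in \eqref{key} in $\Omega_{r/128}(\xi)$, with a constant independent of $j$. For large $j$ this set contains $\Omega\cap B_{r/200}(z)$.
\end{proof}

\section{Proof of Theorem \ref{gen}}

One more lemma is needed. It shows that obliqueness with the sign found above makes the whole Hessian comparable to $DH$.

\begin{lemma}\label{alg}
Let $A$ be a symmetric trace-free $3\times3$ matrix with two positive eigenvalues. Let $|\beta|\leq L$, $b=A\beta\neq0$ and $n=b/|b|$. If $\beta\cdot n\leq-\tau<0$, then
$$|A|\leq C|b|,\qquad -n\cdot An\geq c|b|,$$
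where $c,C>0$ depend only on $\tau$ and $L$.
\end{lemma}

\begin{proof}
Take $n=e_3$ and write
$$A=\begin{pmatrix}T&\eta\\ \eta^t&-\tr T\end{pmatrix},\qquad\beta=(\beta',\beta_3).$$
We have $\beta\cdot A\beta<0$, and $e\cdot A\beta=0$ for every $e\perp n$. If $e\cdot Ae<0$ for such an $e$, then $A$ is negative definite on the plane spanned by $e$ and $\beta$. This is impossible, so $T\geq0$.

The equation $A\beta=|b|e_3$ reads
$$\eta=\frac{T\beta'}{|\beta_3|},\qquad\frac{\beta'\cdot T\beta'}{|\beta_3|}+|\beta_3|\tr T=|b| .$$
Hence $\tau L^{-2}|b|\leq\tr T\leq\tau^{-1}|b|$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $N$ be given by Proposition \ref{C2}. Let $L=L(\Lambda)$ bound $|Dh|$ on $\{h\geq0\}$ for all $h\in\mathcal H_\Lambda$. As polyhedra tend to $\Omega_0$, the diameters of their faces tend to zero, because $\Omega_0$ is strictly convex. Their normals approach those of $\Omega_0$ uniformly, because $\Omega_0$ is smooth. So there is $\delta<1/N$ such that every polyhedron $P$ with $d_{\mathcal H}(P,\Omega_0)<\delta$ has the following property. For each $z\in\partial\Omega_0$, some closed face $F$ of $P$, with inner normal $\nu_F$, satisfies
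\begin{equation}\label{face}
F\subset B_{1/(4N)}(z),\qquad|\nu_F-\nu(z)|\leq\frac1{4NL}.
\end{equation}
We also take $\delta$ so small that $o\in P$ and Lemma \ref{harnack} applies within distance $\delta$ of $\Omega_0$.

Suppose that such a $P$ lies in the closure of $\mathcal M_\Lambda$. Then there are normalized solutions $(u_k,\Omega_k,h_k)$ with $\Omega_k\to P$. Let $z_k$ be the points given by Proposition \ref{C2}. We may assume $z_k\to z$. Choose $F$ as in \eqref{face}, and choose coordinates with $F\subset\{x_3=0\}$ and $\nu_F=e_3$. Put
$$B=B_{1/(2N)}(z),\qquad\beta^k=Dh_k(Du_k),\qquad G_k=\frac{H_k}{a_k},\qquad A_k=\frac{D^2u_k}{a_k}.$$
For large $k$, \eqref{key} holds in $\Omega_k\cap B$. By \eqref{H} and \eqref{face},
\begin{equation}\label{Ak}
A_k\beta^k=DG_k,\qquad\beta^k\cdot e_3\leq-\frac1{2N}\quad\text{in }\Omega_k\cap B .
\end{equation}

\emph{Step 1. The limit of $G_k$.} By \eqref{V}, both $G_k$ and $|Du_k-Du_k(o)|^2/a_k$ are uniformly bounded on each compact subset of $P$. By interior estimates and \eqref{H}, so is $\Delta G_k$. Hence a subsequence converges in $C^1_{\rm loc}(P)$ to a nonnegative superharmonic function $G$. Since $G(o)=1$, we have $G>0$ in $P$.

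Let $d$ now denote the distance to $\partial P$. Then \eqref{key} gives
\begin{equation}\label{G}
G\leq Nd,\qquad0\leq-\Delta G\leq\Lambda Nd^{-1/5}\quad\text{in }P\cap B .
\end{equation}
Since $d^{-1/5}\in L^4(P)$, the function $G$ is $W^{2,4}$, and hence $C^1$, up to the relative interior $F^\circ$ of $F$. There $DG=g\,e_3$ for a continuous function $g$, and $g>0$ by Hopf's lemma.

\emph{Step 2. The function $g$ tends to zero at $\partial F$.} Let $x\in F^\circ$, and let $\zeta\in\partial F$ be a nearest point. Put $\ell=|x-\zeta|$ and $\rho=\sqrt\ell$. Assume that $\ell$ is so small that $\ell<\rho/2$ and $B_\rho(\zeta)\subset B$.

The point $\zeta$ lies on an edge of $F$. The two faces meeting along this edge determine a wedge $\zeta+W\supset P$ of angle $\omega<\pi$. Let $\Phi$ be the bounded harmonic function in $W\cap B_1$ which is $0$ on $\partial W$ and $1$ on $W\cap\partial B_1$. Let $(R,\vartheta)$ be polar coordinates about the edge, with $\vartheta=0$ on the side containing $F$.

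We use the boundary Harnack principle \cite{JK2}: if two positive harmonic functions in a Lipschitz domain vanish continuously on an open part of the boundary, then their ratio is bounded near each compact subset of that part. It gives
$$\Phi\leq CR^{\pi/\omega}\sin(\pi\vartheta/\omega)\quad\text{in }W\cap B_{1/2}.$$

By \eqref{psi} and \eqref{G}, the function $G-\Lambda N\psi_\rho$ is subharmonic in $P\cap B_\rho(\zeta)$. It is at most $N\rho$ there and vanishes on $\partial P$. By the maximum principle,
$$G\leq2\Lambda N\rho^{4/5}d+N\rho\,\Phi\Big(\frac{\,\cdot-\zeta}\rho\Big)\quad\text{in }P\cap B_\rho(\zeta).$$
Evaluate this at $x+te_3$, divide by $t$, and let $t\to0$. We get
$$g(x)\leq C\rho^{4/5}+C(\ell/\rho)^{\pi/\omega-1}.$$
Since $F$ has finitely many edges,
\begin{equation}\label{edge}
g(x)\to0\quad\text{uniformly as }\dist(x,\partial F)\to0 .
\end{equation}

\emph{Step 3. The contradiction.} For $s\in(0,1)$, let $F_s\subset F^\circ$ be the image of $F$ under the dilation by the factor $s$ about its centroid. Fix $s$. By Step 1, we can choose $t_k\downarrow0$ so slowly that, for large $k$, the polygon $\Sigma_k=F_s+t_ke_3$ lies in $\Omega_k\cap B$, and
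$$DG_k(x',t_k)\to g(x')\,e_3\quad\text{uniformly on }F_s .$$
Since $\min_{F_s}g>0$, the unit vectors $n_k=DG_k/|DG_k|$ tend to $e_3$ uniformly on $\Sigma_k$.

By \eqref{Ak}, Lemma \ref{alg} applies on $\Sigma_k$ for large $k$, with $\tau=1/(4N)$. It gives $|A_k|\leq C|DG_k|$ and
$$(A_k)_{11}+(A_k)_{22}=-e_3\cdot A_ke_3\geq-n_k\cdot A_kn_k-2|A_k||n_k-e_3|\geq\frac c2|DG_k| .$$
The constants $c$ and $C$ depend only on $N$ and $L$, and not on $s$.

Let $x_k\in\partial\Sigma_k$, and let $\eta$ be the outer normal of $\partial\Sigma_k$ in its plane. By the planar divergence theorem,
\begin{align*}
\frac c2\int_{\Sigma_k}|DG_k|
&\leq\int_{\Sigma_k}\big((A_k)_{11}+(A_k)_{22}\big)
=\frac1{a_k}\int_{\partial\Sigma_k}\big(Du_k-Du_k(x_k)\big)\cdot\eta\\
&\leq|\partial F|\int_{\partial\Sigma_k}|A_k|
\leq C|\partial F|\int_{\partial\Sigma_k}|DG_k| .
\end{align*}
In the second line we bounded $|Du_k-Du_k(x_k)|$ by integrating $|D^2u_k|$ along the connected curve $\partial\Sigma_k$. Letting $k\to\infty$, we obtain
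$$\frac c2\int_{F_s}g\leq C|\partial F|\int_{\partial F_s}g .$$
As $s\uparrow1$, the right side tends to zero by \eqref{edge}, while the left side is positive and increasing. This contradiction proves Theorem \ref{gen}, and with it Theorem \ref{main} and Corollary \ref{cor}.
\end{proof}

\end{document}
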